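\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\NNN}{\mathbb N}
\newcommand{\XXx}{\mathcal X}
\newcommand{\IIi}{\mathcal I}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\ord}{ord}
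\newcommand{\step}[2]{\par\smallskip\textit{Step~#1.} #2\par\smallskip}

\begin{document}

\title{Generic chaos on Peano continua and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally connected compact metric spaces without isolated points on which every generically chaotic map is generically $\eps$-chaotic for some $\eps>0$. They are the spaces containing neither a copy of the Riemann dendrite nor infinitely many arcs which have a common endpoint and pairwise share no subarc. This extends a theorem of Snoha, \v Spitalsk\'y and Tak\'acs on dendrites, proves their conjecture on local dendrites and answers their question on locally connected curves. For arbitrary compact metric spaces, the same condition characterizes those which embed in a continuum on which generically chaotic maps exist and are all generically $\eps$-chaotic.
\end{abstract}

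\maketitle

\section{Introduction and main results}\label{S:intro}

The topology of a continuum can both allow and forbid dynamical behaviour. For example, every nondegenerate Peano continuum carries an exact map with dense periodic points \cite{KV25} and a mixing map which is not exact \cite{KKO25}, whereas no homeomorphism of a regular continuum has positive entropy \cite{Sei90}. In this paper we ask when the topology forces generically chaotic maps to be sensitive.

Let $(X,d)$ be a \emph{compactum}, that is, a nonempty compact metric space, and let $f\colon X\to X$ be continuous. A pair $(x,y)\in X^2$ is a \emph{Li-Yorke pair} if
\[
\liminf_{n\to\infty}d(f^n(x),f^n(y))=0
\qquad\text{and}\qquad
\limsup_{n\to\infty}d(f^n(x),f^n(y))>0.
\]
It is an \emph{$\eps$-Li-Yorke pair} if, moreover, the upper limit exceeds $\eps$. Following Lasota (see \cite{Pio85}) and Snoha \cite{Sno90,Sno92}, we call $f$
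\begin{itemize}
\item \emph{generically chaotic} if the Li-Yorke pairs are residual in $X^2$;
\item \emph{generically $\eps$-chaotic} if the $\eps$-Li-Yorke pairs are residual in $X^2$;
\item \emph{densely chaotic} if the Li-Yorke pairs are dense in $X^2$.
\end{itemize}
For $E\subseteq X$ put
\[
\sigma(E)=\limsup_{n\to\infty}\diam f^n(E).
\]
The map $f$ is \emph{sensitive} if the infimum of $\sigma(U)$ over nonempty open sets $U$ is positive. Murinov\'a showed that generic $\eps$-chaos can be read off from the iterates of open sets.

\begin{proposition}[{\cite[Theorem~A]{Mur00}}]\label{P:Mur}
A continuous selfmap $f$ of a compactum is generically $\eps$-chaotic for some $\eps>0$ if and only if it is sensitive and $\liminf_{n}d(f^n(U),f^n(V))=0$ for all nonempty open sets $U,V$. In particular, a generically chaotic map is generically $\eps$-chaotic for some $\eps>0$ if and only if it is sensitive.
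\end{proposition}

As in \cite{SST}, let $\XXx$ be the class of compacta which admit a generically chaotic map and on which every such map is generically $\eps$-chaotic for some $\eps>0$. This class contains the interval \cite{Sno90} and all finite graphs \cite{Tak16}. It does not contain the $\omega$-star, the square \cite{Mur00} or the Cantor set \cite{SST}.

The closest earlier result is due to Snoha, \v Spitalsk\'y and Tak\'acs \cite{SST}: a nondegenerate dendrite is in $\XXx$ if and only if it is completely regular and all its points have finite order. (A continuum is \emph{completely regular} if its nondegenerate subcontinua have nonempty interiors.) They conjectured the same for local dendrites and asked which locally connected curves are in $\XXx$. We are not aware of later work on either problem.

Their condition is not sufficient for general curves, see Example~\ref{Ex:theta}. The order of a point has to be replaced by a finer invariant. Call a point of $X$ \emph{free} if it has an open neighbourhood homeomorphic to $\RRR$, and call an open set \emph{admissible} if its boundary is a finite set of free points. The \emph{degree} $\deg(p,X)$ is the least $n$ such that $p$ has arbitrarily small admissible neighbourhoods with at most $n$ boundary points; it is $\infty$ if there is no such $n$. This is a version of the edge-degree of an end of an infinite graph \cite{BS07}. We say that $X$ is \emph{of finite degree} if each of its points has finite degree. No uniform bound is required.

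Two configurations will serve as obstructions. The \emph{Riemann dendrite} is the plane set $\{(x,y)\colon 0\le x\le1,\ 0\le y\le r(x)\}$, where $r(x)=1/n$ if $x=m/n$ in lowest terms and $r(x)=0$ if $x$ is irrational. An \emph{$\omega$-bundle} is an infinite sequence of arcs with a common endpoint, no two of which have a common subarc. Unlike the legs of an $\omega$-star, these arcs may meet in many points.

Our first theorem settles the locally connected case in all dimensions.

\begin{maintheorem}\label{T:A}
For a locally connected compactum $X$ without isolated points, the following conditions are equivalent.
\begin{enumerate}
\item\label{A1} Every generically chaotic map $X\to X$ is generically $\eps$-chaotic for some $\eps>0$.
\item\label{A2} The space $X$ is of finite degree.
\item\label{A3} The space $X$ contains neither a copy of the Riemann dendrite nor an $\omega$-bundle.
\end{enumerate}
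\end{maintheorem}

Every such space admits a generically chaotic map (Corollary~\ref{C:exists}), so \eqref{A1} says that $X\in\XXx$. Spaces with an isolated point admit no such map. Thus, for example, the infinite ladder compactified by its ends is in $\XXx$. The Sierpi\'nski gasket, the Menger curve and the Peano continua of dimension at least two are not. We also obtain the conjecture from \cite{SST}.

\begin{maincorollary}\label{C:B}
A nondegenerate local dendrite belongs to $\XXx$ if and only if it is completely regular and all its points have finite order.
\end{maincorollary}

It is natural to ask whether local connectedness can be dropped. For every nondegenerate continuum our proofs give \eqref{A2} $\Rightarrow$ \eqref{A1} $\Rightarrow$ \eqref{A3}, but both converses fail. The second theorem identifies what \eqref{A3} means for an arbitrary compactum.

\begin{maintheorem}\label{T:C}
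For a compactum $K$, the following conditions are equivalent.
\begin{enumerate}
\item\label{C1} $K$ embeds in a space from $\XXx$.
\item\label{C2} $K$ embeds in a continuum from $\XXx$.
\item\label{C3} $K$ contains neither a copy of the Riemann dendrite nor an $\omega$-bundle.
\end{enumerate}
\end{maintheorem}

So the two configurations are the only obstructions to membership in $\XXx$ that a subspace can present. Since there are infinite-dimensional continua without arcs \cite{Bin51}, the class $\XXx$ contains infinite-dimensional continua. On the other hand, the $\sin(1/x)$-curve satisfies \eqref{C3} and is not in $\XXx$ (Proposition~\ref{P:sin}). Hence no list of forbidden subspaces describes $\XXx$ among all nondegenerate continua. We do not have an intrinsic description of the members of $\XXx$ which are not locally connected.

Sections~\ref{S:prelim} and~\ref{S:degree} contain the topological tools, including the equivalence of \eqref{A2} and \eqref{A3} in Theorem~\ref{T:A}. Sections~\ref{S:chaos} and~\ref{S:21} prove that \eqref{A2} implies \eqref{A1}. The maps constructed in Section~\ref{S:exact} give the remaining implication in Section~\ref{S:13}. Theorem~\ref{T:C} is proved in Sections~\ref{S:ray} and~\ref{S:C}, and the appendix treats the $\sin(1/x)$-curve.

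\section{Preliminaries}\label{S:prelim}

All maps are continuous, $I=[0,1]$ and $\NNN=\{1,2,\dots\}$. A \emph{continuum} is a connected compactum, and a \emph{Peano continuum} is a locally connected one. A \emph{dendrite} is a Peano continuum without simple closed curves. A \emph{local dendrite} is a continuum in which every point has a neighbourhood that is a dendrite.

The \emph{order} $\ord(p,X)$ is defined like the degree, but with arbitrary open neighbourhoods in place of admissible ones. So $\ord(p,X)\le\deg(p,X)$. A continuum is \emph{regular} if the open sets with finite boundaries form a basis. Continua of finite degree are therefore regular.

We use the following classical facts, see \cite{Kur68,Nad92}. Every subcontinuum of a regular continuum is a Peano continuum. Connected open subsets of Peano continua are arcwise connected. A continuum is a Peano continuum if and only if it is a finite union of arbitrarily small subcontinua. Dendrites are absolute retracts, and the intersection of two subcontinua of a dendrite is connected. A dendrite whose branch points are dense in some arc contains a copy of the Riemann dendrite \cite[Section~2]{SST}.

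We also need the edge version of Menger's theorem for finite multigraphs, and the following theorem of Menger and N\"obeling, known as the $n$-Beinsatz.

\begin{proposition}[{\cite[Chapter~VI]{Men32}}; see also \cite{Why48}]\label{P:Bein}
If $X$ is a Peano continuum, $n\in\NNN$ and $\ord(p,X)\ge n$, then $p$ is an endpoint of $n$ arcs in $X$ which are otherwise pairwise disjoint.
\end{proposition}

A \emph{segment} in $X$ is an arc consisting of free points. A segment without its endpoints is open in $X$. If $x$ belongs to a segment $A$ and is not an endpoint of it, we say that $A$ is a segment \emph{around} $x$; then $x$ cuts $A$ into two \emph{halves}.

\begin{lemma}\label{L:half}
Let $A$ be a segment around $x$. If a connected set $C$ contains $x$ and $C\not\subseteq A$, then $C$ contains one of the halves of $A$.
\end{lemma}
\begin{proof}
Otherwise there are points $u,v\notin C$, one in each half. The open subarc between them meets $C$ and its boundary does not, so it contains $C$.
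\end{proof}

For $f\colon X\to X$ write $\Orb_f(E)=\bigcup_{n\ge0}f^n(E)$. The sets $f^n(E)$, $n\ge0$, are the \emph{iterates} of $E$, and $E$ is \emph{invariant} if $f(E)\subseteq E$. All iterates of $E$ have the same value of $\sigma$. A pair is \emph{proximal} if it satisfies the first condition in the definition of a Li-Yorke pair. By uniform continuity, a pair proximal for $f$ is proximal for every $f^k$. Hence a densely chaotic map has two properties:
\begin{itemize}
\item[(D1)] $\sigma(E)>0$ whenever $\Int E\ne\emptyset$, and so all iterates of such a set are nondegenerate;
\item[(D2)] for every $k\in\NNN$, any two closed $f^k$-invariant sets with nonempty interiors intersect.
\end{itemize}

\begin{lemma}\label{L:orbit}
Let $f$ be a densely chaotic map of a compactum. Let $E$ be a continuum all of whose iterates have nonempty interiors, and let $E\cap f^k(E)\ne\emptyset$ for some $k\in\NNN$. Then $\overline{\Orb_f(E)}$ is an invariant nondegenerate continuum and
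\[
\diam\Orb_f(E)\le 2\max_{0\le j<k}\diam\Orb_{f^k}(f^j(E)).
\]
\end{lemma}
\begin{proof}
The closures of the $k$ sets on the right are $f^k$-invariant continua. They intersect pairwise by (D2), and their union is $\overline{\Orb_f(E)}$.
\end{proof}

\section{Continua of finite degree}\label{S:degree}

\begin{lemma}\label{L:degree}
Let $X$ be a nondegenerate continuum of finite degree.
\begin{enumerate}
\item\label{deg1} For every $c>0$ there are finitely many segments such that every subcontinuum of diameter greater than $c$ contains one of them. In particular, $X$ is completely regular.
\item\label{deg2} Among any $2\deg(p,X)+1$ nondegenerate subcontinua containing a point $p$, some two contain a common segment.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{deg1} Cover $X$ by finitely many admissible sets of diameter less than $c$. A continuum of diameter greater than $c$ contains one of their finitely many boundary points. Take a segment of diameter less than $c$ around each of these points. By Lemma~\ref{L:half}, their halves form the required family.

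\eqref{deg2} Choose an admissible neighbourhood of $p$ which has at most $\deg(p,X)$ boundary points and contains none of the continua. Three of the continua contain the same boundary point. By Lemma~\ref{L:half}, two of these contain the same half of a small segment around it.
\end{proof}

The spaces in the next lemma are the graph-like continua of Thomassen and Vella \cite{TV08}; they coincide with the completely regular continua, see \cite{EGP}. Theorems of Menger type for them are known \cite{TV08,EGP}, and the method of approximating by finite graphs is used in \cite{EGP}. We prove the version we need directly.

\begin{lemma}\label{L:menger}
Let $Y$ be a Peano continuum whose set $V$ of nonfree points is totally disconnected. If $\deg(p,Y)=\infty$ for some $p$, then $Y$ contains an $\omega$-bundle.
\end{lemma}
\begin{proof}
Note that $V$ is closed and $p\in V$.

\step{1}{We show that admissible sets form a basis of $Y$.}

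Let $x\in Y$. The set $V\cup\{x\}$ is compact and zero-dimensional, so $x$ has an arbitrarily small open neighbourhood $O$ with $V\cap\Bd O=\emptyset$. Cover $\Bd O$ by finitely many segments which avoid $x$, in such a way that the segments without their endpoints still cover it. Removing these segments from $O$ leaves an open neighbourhood of $x$ whose boundary points are endpoints of the segments. This neighbourhood is admissible.

In particular $Y$ is regular, so all its subcontinua are arcwise connected.

\step{2}{We choose neighbourhoods $U_k$ of $p$.}

Inductively, let $B_k\ne Y$ be an open ball centered at $p$ of radius less than $1/k$, with $B_k\subseteq U_{k-1}$ if $k>1$. Among the admissible neighbourhoods of $p$ whose closures lie in $B_k$, let $U_k$ be one with the least number $n_k$ of boundary points. Then $n_k\to\infty$.

Each $x\in\Bd U_k$ has one side in $U_k$ and the other outside $\overline{U_k}$. (The \emph{sides} of $x$ are the halves of a small segment around $x$, with $x$ removed.) Indeed, if both sides were in $U_k$, then $U_k\cup\{x\}$ would have fewer boundary points. Put $G_k=U_k\setminus\overline{U_{k+1}}$.

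\step{3}{For each $k$ we find an injection $\iota\colon\Bd U_k\to\Bd U_{k+1}$ and continua $C(x)\subseteq\overline{G_k}$, $x\in\Bd U_k$, such that $x,\iota(x)\in C(x)$ and no free point of $G_k$ lies in two of them.}

Let $F\supseteq\Bd U_k\cup\Bd U_{k+1}$ be a finite set of free points. Every component of $Y\setminus F$ is open and contains a side of a point of $F$, so there are finitely many components. Form a multigraph with these components as vertices and the points of $F$ as edges, each point joining the components which contain its sides. Call a vertex a \emph{source} if it is disjoint from $U_k$, and a \emph{sink} if it lies in $U_{k+1}$. All other vertices lie in $G_k$.

Let $\mathcal W$ be a set of vertices containing all sinks and no source. Take the union of its members and of the edges with both ends in $\mathcal W$. This is an admissible neighbourhood of $p$ contained in $U_k$, and its boundary consists of the edges leaving $\mathcal W$. So at least $n_k$ edges leave $\mathcal W$.

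By Menger's theorem there are $n_k$ edge-disjoint paths from sources to sinks, with all inner vertices in $G_k$. Their first edges are the points of $\Bd U_k$, and their last edges are distinct points of $\Bd U_{k+1}$. For the path with first edge $x$, let $\iota_F(x)$ be its last edge and let $C_F(x)$ be the closure of the union of its inner vertices. Then $C_F(x)$ is a continuum containing $x$ and $\iota_F(x)$.

Apply this to an increasing sequence of sets $F_m$ whose union is dense in $Y\setminus V$. Along a subsequence, $\iota_{F_m}$ is a fixed injection $\iota$ and each $C_{F_m}(x)$ converges in the Hausdorff metric to a continuum $C(x)$.

Suppose that a free point $z\in G_k$ lies in $C(x)\cap C(x')$, where $x\ne x'$. Choose a segment $A\subseteq G_k$ around $z$ with endpoints in $\bigcup_mF_m$. For large $m$, both corresponding paths have a vertex contained in $A$. The vertices contained in $A$ are neither sources nor sinks, and each is incident with exactly two edges. So both paths use all the edges in $F_m\cap A$, a contradiction.

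\step{4}{We construct the $\omega$-bundle.}

Regard $\iota$ as an injective selfmap of the countable set $S=\bigcup_k\Bd U_k$. As $n_k\to\infty$, infinitely many points $x\in S$ are not in its range, and their $\iota$-orbits are pairwise disjoint. For each such $x$, the set $\{p\}\cup\bigcup_{j\ge0}C(\iota^j(x))$ is a nondegenerate continuum, so it contains an arc with endpoint $p$. By Step~3, any two of these arcs meet only in $V\cup S$. Since $V$ is closed and totally disconnected and $S$ is countable, $V\cup S$ contains no arc.
\end{proof}

\begin{proposition}\label{P:top}
A nondegenerate Peano continuum $X$ is of finite degree if and only if it contains neither a copy of the Riemann dendrite nor an $\omega$-bundle.
\end{proposition}
\begin{proof}
The base $I\times\{0\}$ of the Riemann dendrite is nowhere dense in it. So Lemma~\ref{L:degree} excludes both configurations from a continuum of finite degree. Conversely, assume that $X$ contains neither, and let $V$ be its set of nonfree points.

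We first show that every arc $A\subseteq X$ has nonempty interior. Suppose not, and let $J_1,J_2,\dots$ be a basis of nonempty open subsets of $A$. We choose pairwise disjoint arcs $B_n$ with $\diam B_n<1/n$ such that $B_n\cap A$ is a single point, which is an endpoint of $B_n$ and lies in $J_n$. Given $B_1,\dots,B_{n-1}$, take a connected open set $U$ which avoids them and satisfies $\diam U<1/n$ and $\emptyset\ne U\cap A\subseteq J_n$. To get $B_n$, follow an arc in $U$ from a point of $U\setminus A$ until it first meets $A$. Now $A\cup\bigcup_nB_n$ is a dendrite whose branch points are dense in $A$. It contains a copy of the Riemann dendrite, a contradiction.

It follows that every arc contains a free point. Hence $V$ meets every arc in a compact totally disconnected set.

Next we show that all points of $X$ have finite order. Suppose that $\ord(p,X)=\infty$. By Proposition~\ref{P:Bein}, for each $n$ there is a set $S_n$ of diameter less than $1/n$ which is a union of $n$ arcs from $p$, disjoint apart from $p$. Then $Y=\bigcup_nS_n$ is a Peano continuum and $\deg(p,Y)\ge\ord(p,Y)=\infty$. A point which is not free in $Y$ either lies in $V$ or is an endpoint of one of these countably many arcs. By the countable sum theorem, such points form a zero-dimensional set. So Lemma~\ref{L:menger} gives an $\omega$-bundle, a contradiction.

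Thus $X$ is regular, and each of its nondegenerate subcontinua contains an arc, hence a free point. Therefore $V$ is totally disconnected. By Lemma~\ref{L:menger}, $X$ is of finite degree.
\end{proof}

A space $X$ as in Theorem~\ref{T:A} has finitely many components, and they are open nondegenerate Peano continua. So Proposition~\ref{P:top} proves that conditions \eqref{A2} and \eqref{A3} of that theorem are equivalent.

\section{Generic chaos on continua of finite degree}\label{S:chaos}

Throughout this section, $X$ is a nondegenerate continuum of finite degree, $f\colon X\to X$ is densely chaotic, and $\IIi$ is the family of all invariant nondegenerate subcontinua of $X$.

The plan of relating sensitivity to the diameters of the members of $\IIi$ comes from \cite{Sno90,Tak16,SST}. On dendrites it was carried out in \cite{SST} by means of fixed point theory, which is not available here. We use an equicontinuity argument instead.

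Let $E\subseteq X$ be a nondegenerate continuum. By Lemma~\ref{L:degree}\eqref{deg1} and (D1), all iterates of $E$ have nonempty interiors. Infinitely many of them have diameters greater than $\sigma(E)/2>0$, so two of them contain a common segment. Hence
\begin{equation}\label{E:iterate}
\text{some iterate of $E$ satisfies the assumptions of Lemma~\ref{L:orbit}.}
\end{equation}
In particular, $\overline{\Orb_f(E)}$ contains a member of $\IIi$.

\begin{lemma}\label{L:small}
If $f$ is not sensitive, then $\IIi$ has members of arbitrarily small diameter.
\end{lemma}
\begin{proof}
Suppose that $f$ is not sensitive but all members of $\IIi$ have diameters greater than some $2c>0$. There are nondegenerate continua $E_i$ with $\sigma(E_i)\to0$. Replacing them by iterates and using \eqref{E:iterate}, we get $\eps_i\to0$ and maps $g_i=f^{k_i}$, $k_i\in\NNN$, such that
\begin{equation}\label{E:Ei}
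E_i\cap g_i(E_i)\ne\emptyset
\qquad\text{and}\qquad
\diam f^n(E_i)\le\eps_i\quad\text{for all }n\ge0.
\end{equation}

\step{1}{We find a segment which is swept repeatedly by the iterates of every $E_i$.}

Fix $i$. By Lemma~\ref{L:orbit} applied to $g_i^N(E_i)$, for every $N$ there is $j<k_i$ such that $\bigcup_{m\ge N}g_i^m(f^j(E_i))$ has diameter greater than $c$. These unions decrease with $N$, so one $j$ works for all $N$. Replace $E_i$ by $f^j(E_i)$; this preserves \eqref{E:Ei}.

Now for every $N$ there is $N'$ such that the continuum $\bigcup_{m=N}^{N'}g_i^m(E_i)$ has diameter greater than $c$. It contains one of the finitely many segments from Lemma~\ref{L:degree}\eqref{deg1}. Passing to a subsequence of $(E_i)$, we obtain one segment $A$ such that
\begin{equation}\label{E:sweep}
\text{for all $i$ and $N$ there is $N'$ with}\quad A\subseteq\bigcup_{m=N}^{N'}g_i^m(E_i).
\end{equation}
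Let $J$ be the open set obtained from $A$ by removing its endpoints.

\step{2}{We show that, for every $i$, each $z\in J$ has a neighbourhood whose iterates all have diameters at most $2\eps_i$.}

By \eqref{E:sweep}, finitely many closed sets $g_i^m(E_i)$ cover $J$. The union of those containing $z$ is a neighbourhood of $z$. It has the required property by \eqref{E:Ei}.

\step{3}{We find a compact set $C\subseteq J$ which the trajectory of every point of $J$ visits with bounded gaps.}

Fix $a\in J$ and then $i$ with $\eps_i<d(a,X\setminus J)$. By \eqref{E:sweep} there are $N<M$ such that $A\subseteq\bigcup_{m=0}^Ng_i^m(E_i)$ and $a\in g_i^M(E_i)$. The set $C=g_i^M(E_i)$ lies in $J$. Every point of $J$ is mapped into $C$ by one of the maps $g_i,\dots,g_i^M$, and this can be repeated.

\step{4}{We reach a contradiction.}

Let $(x,y)$ be a proximal pair with $x\in J$. By Step~3 and uniform continuity, there are times $n_l\to\infty$ with $f^{n_l}(x)\in C$ and $d(f^{n_l}(x),f^{n_l}(y))\to0$. We may assume that both $f^{n_l}(x)$ and $f^{n_l}(y)$ converge to a point $z\in C\subseteq J$. Then Step~2 gives $\limsup_nd(f^n(x),f^n(y))\le2\eps_i$ for every $i$. So the open set $J\times X$ contains no Li-Yorke pair, although $f$ is densely chaotic.
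\end{proof}

\begin{lemma}\label{L:basin}
If $\IIi$ has members of arbitrarily small diameter, then there are a fixed point $p$ and a nonempty open set in which the points whose trajectories converge to $p$ are residual.
\end{lemma}
\begin{proof}
Choose $Y_i\in\IIi$ converging to a singleton $\{p\}$. By (D2), every member of $\IIi$ meets all $Y_i$, so it contains $p$. In particular $p,f(p)\in Y_i$ for all $i$, whence $f(p)=p$.

Say that two sets \emph{overlap} if their intersection has nonempty interior. By Lemma~\ref{L:degree}\eqref{deg2}, a family of pairwise nonoverlapping members of $\IIi$ has at most $2\deg(p,X)$ elements. Let $Z_1,\dots,Z_m$ be such a family with the largest possible $m$. Every $Y_i$ overlaps some $Z_l$, and we may assume that all $Y_i$ overlap $Z_1$. Moreover,
\begin{equation}\label{E:atom}
\text{any two members of $\IIi$ contained in $Z_1$ overlap,}
\end{equation}
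since otherwise they could replace $Z_1$ and increase $m$.

Fix $i$. The closed invariant set $Y_i\cap Z_1$ contains an arc, so by \eqref{E:iterate} it contains some $T_i\in\IIi$. Let $U\subseteq Z_1$ be a nonempty open set and $E\subseteq U$ an arc. Then $\overline{\Orb_f(E)}$ lies in $Z_1$ and contains a member of $\IIi$. By \eqref{E:atom} it overlaps $T_i$, and therefore $\Orb_f(E)$ meets $\Int Y_i$.

So, for every $i$, the open set $\bigcup_nf^{-n}(\Int Y_i)$ is dense in $\Int Z_1$. The intersection of these sets is residual in $\Int Z_1$. The trajectory of each of its points eventually stays in every $Y_i$, and hence converges to $p$.
\end{proof}

The two lemmas together give the following dichotomy.

\begin{proposition}\label{P:dichotomy}
Let $f$ be a densely chaotic map of a nondegenerate continuum of finite degree. Then $f$ is sensitive, or the trajectories of residually many points of some nonempty open set converge to one fixed point. In particular, if $f$ is generically chaotic, then it is sensitive.
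\end{proposition}

\section{Proof of Theorem~\ref{T:A}: (\ref{A2}) implies (\ref{A1})}\label{S:21}

Let $X$ be as in Theorem~\ref{T:A} and of finite degree, and let $f\colon X\to X$ be generically chaotic. The components of $X$ are open, and there are finitely many of them. Some component $X_0$ is $f^k$-invariant for some $k$. The component containing $f(X_0)$ is also $f^k$-invariant, so it equals $X_0$ by (D2). Since proximal pairs are dense, every component is eventually mapped into $X_0$.

As $X_0$ is open, $f|_{X_0}$ is generically chaotic. By Proposition~\ref{P:dichotomy} and Lemma~\ref{L:degree}\eqref{deg1}, there is $\eta>0$ such that $\sigma(E)\ge\eta$ for every nondegenerate continuum $E\subseteq X_0$. Every nonempty open set $U\subseteq X$ contains a segment. By (D1), some iterate of this segment is a nondegenerate subcontinuum of $X_0$, so $\sigma(U)\ge\eta$. Thus $f$ is sensitive, and Proposition~\ref{P:Mur} applies. \qed

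\section{Maps which factor through a star}\label{S:exact}

Murinov\'a \cite{Mur00} obtained a generically chaotic nonsensitive map from a sequence of shrinking invariant pieces. This idea was developed in \cite{SST}, using exact maps which factor through the interval \cite{Spi14}. We make the whole map factor through a star. Then it extends to any ambient compactum.

Recall that a map is \emph{exact} if every nonempty open set has an iterate equal to the whole space. A \emph{gap} of a closed subset $F$ of an interval is a component of the complement of $F$.

\begin{lemma}\label{L:exact}
Let $F\subseteq I$ be a closed nowhere dense set which contains $0$ and $1$ and accumulates at $0$. Then there is an exact map $h\colon I\to I$ which vanishes on $F$ and is symmetric on every gap of $F$ about its midpoint.
\end{lemma}
\begin{proof}
Choose distinct gaps $J_n\subseteq[0,1/(n+1)]$, $n\in\NNN$. Put $c_{J_n}=1/n$, and for every other gap $J$ let $c_J$ be its length $|J|$. Let $h=0$ on $F$. Divide each gap $J$ into an even number of equal parts, and let $h$ run linearly on them from $0$ to $c_J$ and back, alternately. Use so many parts that the slopes are at least $4$ in absolute value. The map $h$ is continuous, because only finitely many $c_J$ exceed any given positive number.

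Let $L$ be a nondegenerate closed interval. If $L$ contains no zero of $h$, it lies in two adjacent parts, and so $|h(L)|\ge2|L|$. Hence some iterate of $L$ contains a zero of $h$. As $h$ is constant on no nondegenerate interval, the next iterate is $[0,\delta]$ with $\delta>0$. Finally, $h([0,1/(n+1)])\supseteq[0,1/n]$ for all $n$, so a further iterate is $I$.
\end{proof}

Let $e_i$ be the unit vectors of $\ell^1$ and let $o$ be the origin. The union of the \emph{legs} $W_i=\{te_i\colon0\le t\le1/i\}$, $i\in\NNN$, is the \emph{$\omega$-star} $W_\omega$. The distance between two of its points is the length of the arc joining them.

\begin{lemma}\label{L:transfer}
Let $X$ be a compactum without isolated points, and let $W$ be either $W_\omega$ or the single leg $W_1$. Let $\varphi\colon W\to X$ be nonconstant on every leg. Let $g\colon W\to W$ fix $o$, restrict to an exact selfmap of every leg, and be constant on every fibre of $\varphi$. Then $X$ admits a generically chaotic map. If $W=W_\omega$, this map can be chosen nonsensitive.
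\end{lemma}
\begin{proof}
Put $S=\varphi(W)$. Since $\varphi\colon W\to S$ is a quotient map, $g=\psi\circ\varphi$ for some map $\psi\colon S\to W$. Let $P$ be the set of points of $W$ which $g$ eventually maps to $o$. Let $T$ be the set of points whose $\omega$-limit set under $g$ is a whole leg. Both sets are $g$-invariant and, by exactness, dense in $W$. So $\psi^{-1}(P)\supseteq\varphi(P)$ and $\psi^{-1}(T)\supseteq\varphi(T)$ are dense in $S$.

\step{1}{We extend $\psi$ to a map $\Psi\colon X\to W$ such that $\Psi^{-1}(P)$ and $\Psi^{-1}(T)$ are dense in $X$.}

We may assume that $S\ne X$. As $W$ is an absolute retract, $\psi$ has an extension $\Psi_0\colon X\to W$. As $X$ has no isolated points, there are distinct points $x_1,x_2,\dots$ of $X\setminus S$ such that both $(x_{2n})$ and $(x_{2n-1})$ are dense in $X\setminus S$.

Given $\Psi_{n-1}$, choose a point $w_n$ at distance less than $2^{-n}$ from $\Psi_{n-1}(x_n)$, with $w_n\in P$ for even $n$ and $w_n\in T$ for odd $n$. Take a neighbourhood $U$ of $x_n$ which avoids $S\cup\{x_1,\dots,x_{n-1}\}$ and on which $\Psi_{n-1}$ stays within $2^{-n}$ of $w_n$. Take a map $\lambda\colon X\to I$ which vanishes outside $U$ and has $\lambda(x_n)=1$. Define $\Psi_n(x)$ by moving $\Psi_{n-1}(x)$ along the arc towards $w_n$, through the fraction $\lambda(x)$ of its length. The maps $\Psi_n$ converge uniformly to an extension $\Psi$ of $\psi$ with $\Psi(x_n)=w_n$ for all $n$.

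\step{2}{We show that $f=\varphi\circ\Psi$ is the required map.}

Since $\Psi\circ\varphi=g$, we have $f^{n+1}=\varphi\circ g^n\circ\Psi$ for $n\ge0$. For every leg put
\[
O_i=\Psi^{-1}(W_i\setminus\{o\})
\qquad\text{and}\qquad
\delta_i=\max_{w\in W_i}d(\varphi(w),\varphi(o))>0.
\]
The sets $O_i$ are open and nonempty. Their union contains $\Psi^{-1}(T)$, so it is dense. If $x\in O_i\cap\Psi^{-1}(T)$ and $y\in\Psi^{-1}(P)$, then
\[
\liminf_{n\to\infty}d(f^n(x),f^n(y))=0
\qquad\text{and}\qquad
\limsup_{n\to\infty}d(f^n(x),f^n(y))\ge\delta_i.
\]
The pairs with these two properties form a $G_\delta$ set, which is dense in $O_i\times X$ by Step~1. So Li-Yorke pairs are residual in every $O_i\times X$, and hence in $X^2$.

Finally, $\sigma(O_i)\le\diam\varphi(W_i)$. If $W=W_\omega$, these diameters tend to zero, and $f$ is not sensitive.
\end{proof}

Taking for $\varphi$ an embedding of $W_1$ and for $g$ the full tent map, we get the following.

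\begin{corollary}\label{C:exists}
A compactum which has no isolated points and contains an arc admits a generically chaotic map.
\end{corollary}

\section{Proof of Theorem~\ref{T:A}: (\ref{A1}) implies (\ref{A3})}\label{S:13}

This implication does not need local connectedness.

\begin{proposition}\label{P:bad}
Let $X$ be a compactum without isolated points which contains an $\omega$-bundle or a copy of the Riemann dendrite. Then $X$ admits a generically chaotic map which is not sensitive.
\end{proposition}
\begin{proof}
We construct a map $\varphi\colon W_\omega\to X$, nonconstant on every leg, and closed nowhere dense sets $F_i\subseteq W_i$ which contain both endpoints of $W_i$ and accumulate at $o$, with the following property:
\begin{itemize}
\item[$(*)$] if $s$ lies in a gap $J$ of some $F_i$ and $\varphi(t)=\varphi(s)$, then either $t=s$ or $t$ is the reflection of $s$ about the midpoint of $J$.
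\end{itemize}
This suffices. Indeed, define $g$ on each leg $W_i$ by applying Lemma~\ref{L:exact} to $F_i$, with $o$ in the role of $0$. Then $g$ is continuous. A fibre of $\varphi$ either lies in $\bigcup_iF_i$, where $g$ equals $o$, or is described by $(*)$. In both cases $g$ is constant on it, so Lemma~\ref{L:transfer} applies.

\smallskip
\textit{Case I.} The space $X$ contains an $\omega$-bundle $(A_i)$ with common endpoint $p$.
\smallskip

Shortening the arcs, we may assume that $\diam A_i\to0$. Let $\varphi$ map $W_i$ homeomorphically onto $A_i$, with $\varphi(o)=p$. The set $A_i\cap\bigcup_{j\ne i}A_j$ is closed, because the arcs contain $p$ and shrink to it. By Baire's theorem it is nowhere dense in $A_i$. Let $F_i$ consist of its preimage in $W_i$, the other endpoint of $W_i$, and a sequence of distinct points converging to $o$. Then $(*)$ holds, always with $t=s$.

\smallskip
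\textit{Case II.} The space $X$ contains the Riemann dendrite.
\smallskip

Split the rationals in $(0,1)$ into disjoint dense sets $Q_i$, $i\in\NNN$. Let $F_i$ be the ternary Cantor set of $W_i$. There is a monotone surjection $\mu_i\colon W_i\to[0,1/i]$ with $\mu_i(o)=0$ which is constant on the gaps of $F_i$ and induces a bijection from the set of gaps onto $Q_i\cap(0,1/i)$. Put $\varphi(s)=(\mu_i(s),0)$ for $s\in F_i$. On a gap $J$ with $\mu_i(J)=\{q\}$ put
\[
\varphi(s)=\bigl(q,\ 2r(q)\dist(s,F_i)/|J|\bigr).
\]
Thus, on $J$, the map $\varphi$ runs up and down the vertical arc over $q$. It is continuous on each leg, because only finitely many values of $r$ exceed any given positive number. It is continuous on $W_\omega$, because $r(q)\le q$ and so $\varphi(W_i)\subseteq[0,1/i]^2$. Different gaps, on the same leg or not, use different vertical arcs. Hence $(*)$ holds.
\end{proof}

By Proposition~\ref{P:Mur}, the proof of Theorem~\ref{T:A} is now complete.

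\begin{proof}[Proof of Corollary~\ref{C:B}]
A local dendrite is a Peano continuum. If it belongs to $\XXx$, it is of finite degree. Then it is completely regular by Lemma~\ref{L:degree}, and all its points have finite order.

Conversely, a completely regular continuum contains no copy of the Riemann dendrite. Suppose that a local dendrite contains an $\omega$-bundle with common endpoint $p$. Shorten the arcs so that they lie in a dendrite which is a neighbourhood of $p$. Their pairwise intersections are then connected, hence equal to $\{p\}$, and so $p$ has infinite order. Now use Theorem~\ref{T:A} and Corollary~\ref{C:exists}.
\end{proof}

Corollary~\ref{C:B} does not extend to locally connected curves.

\begin{example}\label{Ex:theta}
In the plane let $v_k=(1/k,0)$ and $p=(0,0)$. Join $v_k$ to $v_{k+1}$ by $k$ arcs whose diameters tend to zero with $k$, all arcs being disjoint apart from their endpoints. Let $X$ be the union of these arcs and $\{p\}$. It is a completely regular continuum with all points of finite order; the order of $p$ is $1$. Let $A_i$ be the arc from $v_i$ to $p$ which uses the $i$-th arc between $v_k$ and $v_{k+1}$ for every $k\ge i$. Then $(A_i)$ is an $\omega$-bundle, so $X\notin\XXx$.
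\end{example}

\section{Generic chaos on compactifications of the ray}\label{S:ray}

A \emph{compactification of the ray with remainder $N$} is a continuum $X=R\sqcup N$ in which $R$ is open, dense and homeomorphic to $[0,\infty)$. The way a ray oscillates is a classical means of excluding maps between such spaces, see \cite{Awa93,BMPV16}. We use it to prevent a selfmap from moving points far forward along the ray.

\begin{proposition}\label{P:ray}
For every nondegenerate continuum $N$ there is a compactification of the ray $X=R\sqcup N$ such that every generically chaotic map $f\colon X\to X$ with $f(R)\subseteq R$ is sensitive.
\end{proposition}

We identify $R$ with $[0,\infty)$. In this section an \emph{interval} is a nondegenerate compact subinterval of $R$. Diameters always refer to the metric $d$ of $X$.

\begin{lemma}\label{L:wrinkle}
For every nondegenerate continuum $N$ there is a compactification of the ray $X=R\sqcup N$ with a metric $d$ such that:
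\begin{enumerate}
\item\label{W1} $d(s,t)\le2|s-t|$ and $\diam[s,\infty)\ge1$ for all $s,t\in R$;
\item\label{W2} for every $\eps>0$ there is $\eps'>0$ such that, for all sufficiently large $s$, each interval $[s,t]$ of diameter at least $\eps$ contains more than $s^2$ intervals with disjoint interiors and with diameters at least $\eps'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $N$ in $\ell^2$ so that $\diam N=1$. Since $N$ is connected, there are closed polygonal paths $\alpha_k$, $k\in\NNN$, with a common base point, whose images have diameters at least $1$ and converge to $N$ in the Hausdorff metric.

Every polygonal path of diameter at least $c$ can be cut into finitely many consecutive pieces with diameters in $[c,2c]$. To do so, cut off pieces of diameter $c$ as long as possible, and add the rest to the last piece.

Fix $k$. For $j=k,k-1,\dots,0$ we define a \emph{$j$-run} along a polygonal path of diameter at least $2^{-j}$, starting at a given time. A $k$-run traverses the path once with unit speed. For $j<k$, cut the path into pieces with diameters in $[2^{-j-1},2^{-j}]$ and treat them in order. If a piece is reached at time $T$, perform an odd number, greater than $T^2$, of $(j+1)$-runs along it, alternately forwards and backwards. The time interval spent in this way on one piece is a \emph{$j$-block}. Every run takes finite time, covers its path exactly, and goes from its initial point to its terminal point.

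Let $\gamma\colon[0,\infty)\to\ell^2$ perform, successively for $k=1,2,\dots$, the $0$-run along $\alpha_k$ defined with this $k$. Put
\[
X=\{(\gamma(t),1/(1+t))\colon t\ge0\}\cup(N\times\{0\})\subseteq\ell^2\times\RRR,
\]
with the sum metric. This is a compactification of the ray, and it satisfies \eqref{W1}.

Given $\eps$, choose $j$ with $2^{-j}<\eps/4$ and put $\eps'=2^{-j-1}$. The $j$-blocks tile a half-line, and their $\gamma$-images have diameters at most $2^{-j}$. If $s$ is large and $\diam[s,t]\ge\eps$, then $\diam\gamma([s,t])>\eps/2$. So $[s,t]$ is not covered by two adjacent $j$-blocks, and it contains a whole $j$-block. This block starts at a time $T\ge s$ and consists of more than $T^2$ runs, each of diameter at least $\eps'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ray}]
Take $X$ from Lemma~\ref{L:wrinkle}, and let $f$ be generically chaotic with $f(R)\subseteq R$. By (D1), every interval $E$ has $\sigma(E)>0$ and all its iterates are intervals. Every nonempty open set contains an interval, so it suffices to bound $\sigma$ away from zero on intervals. By Lemma~\ref{L:wrinkle}\eqref{W1},
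\begin{equation}\label{E:finite}
\begin{gathered}
\text{for $c>0$, a bounded subset of $R$ meets only finitely many}\\
\text{members of any disjoint family of intervals of diameter at least $c$.}
\end{gathered}
\end{equation}

\step{1}{We bound $\sigma$ from below on intervals with bounded orbits.}

Let $E$ be such an interval. By \eqref{E:finite}, two of its iterates intersect. So, by Lemma~\ref{L:orbit}, $\overline{\Orb_f(E)}$ contains an invariant interval.

Fix one invariant interval $[a,b]$. By (D2), every invariant interval meets it. If some invariant interval contains a point greater than $b$, add one such interval to $[a,b]$. Do the same on the left of $a$. The resulting invariant interval $Y$ does not depend on $E$, and it has a common subinterval with every invariant interval. Hence some iterate of $E$ contains a subinterval of $Y$.

The map $f|_Y$ is generically chaotic, since $\Int Y$ is dense in $Y$. It is sensitive by Proposition~\ref{P:dichotomy}, and this gives the required bound.

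From now on we assume that some interval has an unbounded orbit.

\step{2}{We show that the arc in $R$ between $t$ and $f(t)$ has diameter tending to zero as $t\to\infty$.}

Put $M(s)=\max f([0,s])$. For large $s$ the interval $[0,s]$ is not invariant, so $M(s)>s$ and $f([0,s])\supseteq[s,M(s)]$. We claim that
\begin{equation}\label{E:nojump}
\diam[s,M(s)]\to0\qquad\text{as }s\to\infty.
\end{equation}
Let $\eps>0$ and take $\eps'$ from Lemma~\ref{L:wrinkle}\eqref{W2}. By uniform continuity there is $\delta>0$ such that intervals of Euclidean length at most $\delta$ have images of diameter less than $\eps'$. So $[s,M(s)]$ is covered by at most $s/\delta+1$ intervals of diameter less than $\eps'$. Suppose that $s$ is large and $\diam[s,M(s)]\ge\eps$. Each covering interval contains at most one of the left endpoints of the intervals given by Lemma~\ref{L:wrinkle}\eqref{W2}. Hence $s^2<s/\delta+1$, which fails for large $s$. This proves \eqref{E:nojump}.

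For large $t$ let $s$ be the least point with $f(s)=t$. Then $M(s)=t$, and $s\to\infty$ as $t\to\infty$. By \eqref{E:nojump} and uniform continuity, $\diam f([s,t])\to0$. The interval $f([s,t])$ contains both $t$ and $f(t)$, which completes the step.

We record two consequences. First, as $t\to\infty$,
\begin{equation}\label{E:slow}
f^j(t)\to\infty\quad\text{and}\quad d(t,f^j(t))\to0\qquad\text{for every fixed }j.
\end{equation}
Second, for every $c>0$,
\begin{equation}\label{E:far}
E\cap f(E)\ne\emptyset\quad\text{for all intervals $E$ with $\diam E\ge c$ and $\min E$ large enough.}
\end{equation}
Indeed, some $t$ cuts $E$ into two parts of equal diameter, which is at least $c/2$. If $t$ is large, then $f(t)\in E$.

\step{3}{Let $E$ be an interval with an unbounded orbit and $\sigma(E)<1$. We show that $\min f^n(E)\to\infty$.}

By \eqref{E:finite} and \eqref{E:far}, the iterates of $E$ are not pairwise disjoint. So we may assume that $E\cap f^k(E)\ne\emptyset$ for some $k\in\NNN$. Put $E_m=f^{mk}(E)$ and $U_m=E_0\cup\dots\cup E_m$. The sets $U_m$ are intervals, and their union is unbounded. By \eqref{E:slow}, it suffices to show that $\min E_m\to\infty$.

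Suppose not. Then all the sets $\bigcup_{m\ge l}E_m$ are connected and unbounded, and they meet one fixed bounded set. So every sufficiently large $T$ belongs to infinitely many $E_m$. Fix $t_0\in E$. By Lemma~\ref{L:wrinkle}\eqref{W1}, we can choose such a point $T>t_0$, and then $T'>T$, so that both $[t_0,T]$ and $[T,T']$ have diameters greater than $\sigma(E)$. For large $m$ with $T\in E_m$ we get
\[
E_m\subseteq[t_0,T']\subseteq U_{m-1}.
\]
Thus $U_{m-1}$ is $f^k$-invariant and the orbit of $E$ is bounded, a contradiction.

\step{4}{We show that $\sigma$ is constant on the intervals considered in Step~3.}

Let $E$ and $E'$ be two of them. By Step~3 and \eqref{E:far}, after replacing $E$ by an iterate we have $E\cap f(E)\ne\emptyset$. Then $\Orb_f(E)$ is connected and contains a half-line. By Step~3, after replacing $E'$ by an iterate we have $E'\subseteq\bigcup_{j=0}^mf^j(E)$ for some $m$. Hence
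\[
f^n(E')\subseteq\bigcup_{j=0}^mf^j(f^n(E))\qquad\text{for all }n.
\]
By Step~3 and \eqref{E:slow}, the Hausdorff distance between the right-hand side and $f^n(E)$ tends to zero. So $\sigma(E')\le\sigma(E)$, and equality follows by symmetry.

The common value is positive by (D1). All other intervals either have bounded orbits or satisfy $\sigma\ge1$. In view of Step~1, $f$ is sensitive.
\end{proof}

\section{Proof of Theorem~\ref{T:C}}\label{S:C}

It remains to control the maps which send the ray into the remainder. For this we first enlarge $K$. The enlargement is built by the classical method of condensation of singularities, and it is selected by means of a theorem of Hurewicz.

Let $\Sigma\subseteq I$ be the ternary Cantor set. For a compactum $Z$, let $\mathcal K(Z)$ be the space of its nonempty compact subsets with the Hausdorff metric.

\begin{proposition}[Hurewicz; see {\cite[Sections~27.B and~33.B]{Kec95}}]\label{P:Hur}
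If $D$ is a countable dense subset of $\Sigma$, then the set $\{C\in\mathcal K(\Sigma)\colon C\subseteq D\}$ is not analytic.
\end{proposition}

\begin{lemma}\label{L:enlarge}
Let $K$ be a compactum containing neither a copy of the Riemann dendrite nor an $\omega$-bundle. Then there is a nondegenerate continuum $N\supseteq K$ such that:
\begin{enumerate}
\item\label{N1} every arc in $N$ lies in $K$;
\item\label{N2} for every map $h\colon N\to K$, all subcontinua of $h(K)$ are locally connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix countable dense sets $D\subseteq\Sigma$ and $H\subseteq I\setminus\Sigma$.

\step{1}{We construct a compactum $B$ and a surjection $\beta\colon B\to\Sigma\times I$ such that $B_x=\beta^{-1}(\{x\}\times I)$ is an arc for $x\notin D$ and a continuum without arcs for $x\in D$.}

Let $P\subseteq\RRR^2$ be a nondegenerate continuum without arcs, for instance the pseudoarc. Let $\alpha\colon[0,\infty)\to\RRR^2$ be a bounded map whose set of limit points at infinity is $P$. Let $B$ be the closure, in $(\Sigma\times I)\times(\RRR^2)^{D\times H}$, of the graph of the map
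\[
y\mapsto\bigl(\alpha(1/|y-z|)\bigr)_{z\in D\times H},
\qquad y\in(\Sigma\times I)\setminus(D\times H),
\]
and let $\beta$ be the projection onto $\Sigma\times I$.

If $b\in B$ and $\beta(b)\ne z$, then the $z$-coordinate of $b$ is $\alpha(1/|\beta(b)-z|)$. So the fibres of $\beta$ over the points of $D\times H$ are copies of $P$, and all other fibres are singletons. As all fibres are connected, every $B_x$ is a continuum. For $x\notin D$ it is an arc.

Let $x\in D$ and suppose that $B_x$ contains an arc. This arc lies in no fibre, so its $\beta$-image is a nondegenerate subarc of $\{x\}\times I$ and contains some $z\in D\times H$. Follow the arc from a point outside $\beta^{-1}(z)$ until it first meets this fibre. Along the way $|\beta(b)-z|$ is positive and tends to zero. So the $z$-coordinate of $b$ accumulates at every point of $P$, which contradicts continuity.

\step{2}{We define continua $Z_C\supseteq K$ for $C\in\mathcal K(\Sigma)$.}

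Choose a surjection $\pi\colon\Sigma\to K$. Attach $B$ to $K$ along the closed set $\beta^{-1}(\Sigma\times\Sigma)$, identifying the point over $(x,t)$ with $\pi(t)$. The resulting space $Z$ is a compactum containing $K$. The natural map $q\colon B\to Z$ sends $\beta^{-1}(\Sigma\times(I\setminus\Sigma))$ homeomorphically onto $Z\setminus K$. Put
\[
Z_C=q(\beta^{-1}(C\times I))=\bigcup_{x\in C}q(B_x).
\]
Each $q(B_x)$ is a nondegenerate continuum containing $K$, and hence so is $Z_C$. The assignment $C\mapsto Z_C$ is upper semicontinuous, and therefore Borel.

If $C\subseteq D$, then $N=Z_C$ satisfies \eqref{N1}. Indeed, an arc not contained in $K$ has a subarc in $Z_C\setminus K$. This subarc lifts to $B$ and, by connectedness, lies in a single $B_x$ with $x\in C$. This is excluded by Step~1.

\step{3}{We find $C\subseteq D$ such that $N=Z_C$ satisfies \eqref{N2}.}

Let $\mathcal A$ be the set of all $C\in\mathcal K(\Sigma)$ for which $Z_C$ fails \eqref{N2}. It is the projection of the set of triples $(C,\Gamma,L)\in\mathcal K(\Sigma)\times\mathcal K(Z\times K)\times\mathcal K(K)$ such that:
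\begin{itemize}
\item $\Gamma$ is the graph of a function (which is then continuous);
\item the projection of $\Gamma$ to $Z$ is $Z_C$;
\item every point of $L$ is the second coordinate of a point of $\Gamma\cap(K\times K)$;
\item $L$ is connected but not locally connected.
\end{itemize}
The first condition is $G_\delta$, the second is Borel and the third is closed. The fourth is Borel too: the continua form a closed set, and those which are finite unions of continua of diameter at most $1/n$ form an $F_\sigma$ set for each $n$. So $\mathcal A$ is analytic.

Let $C$ contain a point $x\notin D$, and let $h\colon Z_C\to K$ be a map. Then $h(K)$ lies in $h(q(B_x))$, which is a Peano continuum in $K$. By Proposition~\ref{P:top}, this continuum is a singleton or of finite degree. So it is regular, and all its subcontinua are locally connected. Hence $C\notin\mathcal A$.

We have shown that $\mathcal A\subseteq\{C\in\mathcal K(\Sigma)\colon C\subseteq D\}$. By Proposition~\ref{P:Hur} the inclusion is strict, which gives the required $C$.
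\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Clearly \eqref{C2} implies \eqref{C1}. A space from $\XXx$ has no isolated points by (D1), so \eqref{C1} implies \eqref{C3} by Propositions~\ref{P:bad} and~\ref{P:Mur}.

Assume \eqref{C3}. Take $N\supseteq K$ from Lemma~\ref{L:enlarge}, and then $X=R\sqcup N$ from Proposition~\ref{P:ray}. By Corollary~\ref{C:exists}, $X$ admits a generically chaotic map. We show that every generically chaotic $f\colon X\to X$ is sensitive.

No path joins $R$ to $N$. Indeed, just before first reaching $N$, such a path would cover whole tails of $R$ in arbitrarily short times, and these tails have diameters at least $\diam N$. Thus either $f(R)\subseteq R$, and Proposition~\ref{P:ray} applies, or $f(R)\subseteq N$.

Let $f(R)\subseteq N$. The set $f(R)$ is nondegenerate and path connected, so it is a union of arcs. By Lemma~\ref{L:enlarge}\eqref{N1} it lies in $K$, whence $f(X)\subseteq K$. Put $Y=f^2(X)$. This is an invariant nondegenerate continuum contained in $f(K)$. It is locally connected by Lemma~\ref{L:enlarge}\eqref{N2} with $h=f|_N$. Since $Y\subseteq K$, it is of finite degree by Proposition~\ref{P:top}.

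The surjection $f^2\colon X\to Y$ sends Li-Yorke pairs to Li-Yorke pairs, so $f|_Y$ is densely chaotic. Every nonempty open set $U\subseteq X$ contains an arc of $R$. By (D1) and Lemma~\ref{L:degree}\eqref{deg1},
\begin{equation}\label{E:semiopen}
f^2(U)\text{ has nonempty interior in }Y.
\end{equation}
Consequently, the $f^2$-preimage of a first category subset of $Y$ is of the first category in $X$. If the second alternative of Proposition~\ref{P:dichotomy} held for $f|_Y$, it would therefore hold for $f$ on $X$, contrary to generic chaos. So $f|_Y$ is sensitive. By \eqref{E:semiopen}, so is $f$.
\end{proof}

\begin{remark*}
If $K$ is a nondegenerate continuum of finite degree, then $N=K$ has both properties in Lemma~\ref{L:enlarge}. In particular, some compactification of the ray with an arc as remainder belongs to $\XXx$.
\end{remark*}

\appendix
\section{A generically chaotic nonsensitive map of the \texorpdfstring{$\sin(1/x)$}{sin(1/x)}-curve}

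In contrast with the last remark, the most familiar compactification of the ray with an arc as remainder is not in $\XXx$. Its arc components are a ray and an arc, so it contains neither of the two forbidden configurations.

\begin{proposition}\label{P:sin}
The $\sin(1/x)$-curve admits a generically chaotic map which is not sensitive.
\end{proposition}
\begin{proof}
Choose real numbers $a_n\ge1$, $n\ge0$, with
\[
a_{n+1}/a_n\to1,\qquad\liminf_{n\to\infty}a_n=1,\qquad\limsup_{n\to\infty}a_n=\infty.
\]
Put $u(t)=\dist(t,2\ZZZ)$, and $w(t)=u(t)^{a_n}$ for $t\in[2n,2n+2]$. Then $w$ maps each interval $[m,m+1]$, $m=0,1,\dots$, homeomorphically onto $I$. So the closure $X$ of the set of points $x_t=(1/(1+t),w(t))$, $t\ge0$, is homeomorphic to the $\sin(1/x)$-curve.

Define $f(x_t)=x_{t+2}$, and let $f$ be the identity on $\{0\}\times I$. We have $|v^a-v^b|\le|\log(a/b)|$ for $v\in I$ and $a,b\ge1$. Hence $w(t+2)-w(t)\to0$, and $f$ is continuous.

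Let $u(s)$ and $u(t)$ be distinct and less than $1$. Along a sequence of times $n$ with $a_n\to\infty$, both $f^n(x_s)$ and $f^n(x_t)$ tend to $(0,0)$. Along a sequence with $a_n\to1$, they tend to $(0,u(s))$ and $(0,u(t))$, respectively. So $(x_s,x_t)$ is a Li-Yorke pair. Such pairs form a dense open subset of $X^2$, and thus $f$ is generically chaotic.

Finally, for $0<\delta<1$ the open set $U=\{x_t\colon t<\delta\}$ satisfies $\sigma(U)\le\delta$. So $f$ is not sensitive.
\end{proof}

\end{document}
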